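\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{mathptmx}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{ex}[thm]{Example}

\def\depth{\operatorname{depth}}
\def\Ext{\operatorname{Ext}}
\def\Hom{\operatorname{Hom}}
\def\im{\operatorname{im}}
\def\m{\mathfrak{m}}
\def\pd{\operatorname{pd}}
\def\soc{\operatorname{soc}}
\def\Tor{\operatorname{Tor}}

\begin{document}

\title[On a theorem of Celikbas and Kobayashi]{On torsion in tensor products and a\\ theorem of Celikbas and Kobayashi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Celikbas and Kobayashi proved that the ideals in a certain class, defined by an equality of colon ideals, have the torsion property conjectured by Huneke and Wiegand. We give a short, elementary proof of their theorem, which produces a socle element of the tensor product directly from generators and relations. The same argument yields their results on the vanishing of Tor.
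\end{abstract}

\maketitle

\section{Introduction}

In what follows $(R,\m,k)$ is a commutative Noetherian local ring, and modules are finitely generated. For an $R$-module $M$ we write $M^{\ast}=\Hom_R(M,R)$ and $\soc(M)=(0:_M\m)$.

The subject of this note goes back to the following problem.

\begin{conj}[Huneke and Wiegand \cite{HW}]\label{HWC}
Over a one-dimensional local domain $R$, every ideal $I$ for which $I\otimes_RI^{\ast}$ is torsion-free is principal.
\end{conj}

Conjecture \ref{HWC} is true for hypersurfaces \cite[3.1]{HW}. It fails in general, even for Gorenstein rings, as shown recently by Christensen, Gerko and Iyengar \cite{CGI} and by Pham \cite{Pham}. Still, it holds over every one-dimensional local domain for several classes of ideals. These include integrally closed ideals, by a theorem of Corso, Huneke, Katz and Vasconcelos \cite[3.3]{CHKV}, weakly $\m$-full ideals \cite[2.17]{CGTT}, and powers of $\m$ \cite[1.5]{CT}. Our purpose is to give a simpler proof of the following common generalization.

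\begin{thm}[Celikbas and Kobayashi {\cite[1.2]{CK}}]\label{thmintro}
Suppose that $R$ is a non-regular local domain of dimension one. If $I$ and $J$ are ideals with $0\neq I\subseteq\m J$ and $(I:_RJ)=(\m I:_R\m J)$, then $I\otimes_RI^{\ast}$ is not torsion-free.
\end{thm}

The proof in \cite{CK} extends the route taken in \cite{CHKV,CGTT}, and has four stages. Assume $\Tor_t^R(M,R/I)=0$, and let $N\subseteq F$ be the $t$-th syzygy of $M$ inside its free module. A chase through a minimal free resolution first gives $JN\subseteq IF$. A second chase improves this to $JN=0$ \cite[2.8]{CK}. An induction on the length of $R/J$ then gives $N=0$ \cite[2.5]{CK}. Finally, the Auslander transpose is used to pass from the freeness of $I^{\ast}$ to that of $I$ \cite[2.11]{CK}.

Two later papers are closely related. Dey and Kobayashi \cite[1.3--1.5]{DK} obtained analogues for submodules $Y\subseteq X$ with $Y=\m X$ or $(\m Y:_X\m)=Y$. For Gorenstein rings, the conclusion of Theorem \ref{thmintro} was extended to all Burch ideals in \cite[1.3]{CDKMS}, by means of duality, completion, the Krull--Schmidt theorem and results from \cite{DK}.

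We construct a torsion element instead. If $F/N$ is a minimal presentation of a nonfree module, then its tensor product with $I$ is $IF/IN$. We show that the last member of the chain
\[
JN\supseteq \m JN\supseteq \m^2JN\supseteq\cdots
\]
that is not contained in $IN$ lies in $IF$. It therefore gives a nonzero socle element of $IF/IN$. This one observation replaces the first three stages above, and a division by a nonzerodivisor replaces the fourth. The complete proof consists of Theorem \ref{main} and Corollary \ref{torsion}. It uses no Tor, Ext, resolutions or transposes, and it relies on none of the papers cited.

The ingredients have precedents. Our use of Nakayama's lemma descends from Levin and Vasconcelos \cite[p.~316]{LV}; see also \cite{CT} and \cite[Section 2]{DK}. Multiplying by a last power of $\m$ and then applying a colon equality to coordinates is the device of \cite[3.3]{CHKV}, adapted in \cite[2.10]{CGTT} and \cite[2.8]{CK}. Those proofs apply it to the image of $N$ in $F/IF$ or in $F/(I:_RJ)F$. The simplification comes from applying it to $JN/IN$, where no vanishing assumption is needed and no case is left over.

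Section 2 contains the proof, and also recovers the theorems of \cite{CK} on Tor. Section 3 applies the same argument to Burch ideals and to submodules, and Section 4 gives two examples.

\section{Main result and corollaries}

We begin with the name given in \cite{CK} to the colon condition. Taking $J=R$ gives the weakly $\m$-full ideals of \cite[3.7]{CIST}.

\begin{dfn}[{\cite[2.1]{CK}}]
An ideal $I$ is \emph{weakly $\m$-full with respect to} an ideal $J$ if $(I:_RJ)=(\m I:_R\m J)$.
\end{dfn}

\subsection*{Main result}
Each of the three hypotheses below is used once.

\begin{thm}\label{main}
Let $I$ and $J$ be ideals of $R$ such that:
\begin{enumerate}[\rm(i)]
\item $I\subseteq\m J$.
\item $\m^nJ\subseteq I$ for some $n\geq0$.
\item $I$ is weakly $\m$-full with respect to $J$.
\end{enumerate}
Let $F=R^r$, and let $N\subseteq\m F$ be a submodule with $JN\neq0$. Then there is an element $z\in N\cap IF$ such that $z\notin IN$ and $\m z\subseteq IN$.
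\end{thm}

\begin{proof}
By (i) we have $IN\subseteq\m JN$, so $JN\nsubseteq IN$ by Nakayama's lemma. By (ii) there is then a largest $s\geq0$ with $\m^sJN\nsubseteq IN$. Choose $z\in\m^sJN$ outside $IN$. We have
\[
\m z\subseteq \m J\cdot\m^sN\subseteq IN\subseteq\m IF.
\]
Thus every coordinate of every vector in $\m^sN$ lies in $(\m I:_R\m J)$, which equals $(I:_RJ)$ by (iii). Hence $z\in J\cdot\m^sN\subseteq IF$.
\end{proof}

\subsection*{Two corollaries of Theorem \ref{main}}
A one-dimensional local domain has depth one, and its nonzero proper ideals are $\m$-primary. So Theorem \ref{thmintro} is a special case of part (b) below. The step from the freeness of $I^{\ast}$ to that of $I$ is a known fact \cite[2.13]{CGTT}, which we prove directly.

\begin{cor}\label{torsion}
Assume $\depth(R)>0$. Let $I$ be an $\m$-primary ideal that is weakly $\m$-full with respect to an ideal $J$ with $I\subseteq\m J$.
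\begin{enumerate}[\rm(a)]
\item If $M$ is an $R$-module with $\soc(I\otimes_RM)=0$, then $M$ is free.
\item If $\depth(R)=1$ and $R$ is not regular, then $\soc(I\otimes_RI^{\ast})\neq0$. In particular, $I\otimes_RI^{\ast}$ is not torsion-free.
\end{enumerate}
\end{cor}

\begin{proof}
(a) Write $M=F/N$ with $F$ free and $N\subseteq\m F$, so that $I\otimes_RM\cong IF/IN$. If $N\neq0$, then $JN\neq0$, because $J\supseteq I$ contains a nonzerodivisor. The element $z$ of Theorem \ref{main} then gives a nonzero element of $\soc(IF/IN)$.

(b) Suppose $\soc(I\otimes_RI^{\ast})=0$. Then $I^{\ast}$ is free by (a), and it is nonzero because it contains the inclusion $I\to R$. As $\depth(R)=1$, there are a nonzerodivisor $x\in\m$ and an element $y\in R\setminus xR$ with $y\m\subseteq xR$. Let $f$ be a member of a basis of $I^{\ast}$. If $f(I)\subseteq\m$, then $yf$ takes values in $xR$, so $yf=xg$ for some $g\in I^{\ast}$. Comparing coefficients of $f$ gives $y\in xR$, which is false. Hence $f(a)=1$ for some $a\in I$. For each $b\in I$ we have $b=bf(a)=af(b)$, so $f\colon I\to R$ is an isomorphism.

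Now $I\otimes_R\m\cong\m$ has zero socle. By (a) the ideal $\m$ is free, hence principal. Since $\dim(R)\geq1$, the ring $R$ is regular, a contradiction.
\end{proof}

This completes the proof of Theorem \ref{thmintro}; nothing below is needed for it.

The results of \cite{CK} on Tor allow $R$ to have depth zero, and they also follow quickly. We write $\Omega^tM$ for the $t$-th syzygy in a minimal free resolution of $M$. Parts (a) and (c) of the next corollary give \cite[2.8]{CK} and \cite[2.10]{CK}. Part (b) contains \cite[2.5]{CK}, where the stronger inclusion $I\subseteq\m(J:_R\m)$ is assumed in place of $I\subseteq J$.

\begin{cor}\label{tor}
Let $I\neq R$ and $J$ be ideals, and let $M$ be an $R$-module with $\Tor_t^R(M,R/I)=0$ for some $t\geq0$.
\begin{enumerate}[\rm(a)]
\item If conditions {\rm(i)--(iii)} of Theorem \ref{main} hold, then $J\cdot\Omega^tM=0$.
\item If $J\cdot\Omega^tM=0$, the module $R/J$ has finite length, and $\soc(R)\subseteq I\subseteq J$, then $\pd_R(M)<t$.
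\item If conditions {\rm(i)--(iii)} of Theorem \ref{main} hold, $I$ is $\m$-primary, and $\soc(R)\subseteq I$, then $\pd_R(M)<t$.
\end{enumerate}
\end{cor}

\begin{proof}
If $t=0$, then $M=0$. Let $t\geq1$, put $N=\Omega^tM$, and let $F$ be the term of degree $t-1$ in the minimal free resolution of $M$. Then $N\subseteq\m F$ and
\[
(N\cap IF)/IN\cong\Tor_1^R(F/N,R/I)\cong\Tor_t^R(M,R/I)=0.
\]
So (a) follows from Theorem \ref{main}. In (b), the module $N$ has finite length and
\[
\soc(N)\subseteq N\cap\soc(R)F\subseteq N\cap IF=IN=0,
\]
so $N=0$. Part (c) follows from (a) and (b).
\end{proof}

\section{Some connections with Burch ideals and weakly $\m$-full submodules}

Following Dao, Kobayashi and Takahashi \cite{DKT}, an ideal $I$ is \emph{Burch} if $(I:_R\m)\neq(\m I:_R\m)$. Two criteria for this property are derived in \cite[3.8 and 3.9]{CK} from computations of Loewy lengths. Both are cases of the next statement, which applies in particular to the ideals of Theorem \ref{thmintro}.

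\begin{prop}
If $J\nsubseteq I$ and conditions {\rm(ii)} and {\rm(iii)} of Theorem \ref{main} hold, then $I$ is Burch.
\end{prop}

\begin{proof}
Take the largest $s\geq 0$ with $\m^sJ\nsubseteq I$. Then $\m^sJ\subseteq(I:_R\m)$. On the other hand $\m^s\nsubseteq(I:_RJ)=(\m I:_R\m J)$, which says that $\m^sJ\nsubseteq(\m I:_R\m)$.
\end{proof}

The proof of Theorem \ref{main} also works when the ideals $I\subseteq J$ are replaced by modules $Y\subseteq X$.

\begin{prop}\label{modules}
Let $X$ be an $R$-module, and let $Y\subseteq\m X$ be a submodule such that $X/Y$ has finite length and $(Y:_RX)=(\m Y:_R\m X)$. Let $(F,\partial)$ be a complex of finitely generated free modules whose differentials have entries in $\m$. If $\partial_{t+1}\otimes_RX\neq0$, then the kernel of
\[
H_t(F\otimes_RY)\longrightarrow H_t(F\otimes_RX)
\]
has nonzero socle.
\end{prop}

\begin{proof}
View $F\otimes_RY$ as a subcomplex of $F\otimes_RX$, and identify $F_t\otimes_RX$ with $X^r$. Put $V=\im(\partial_{t+1}\otimes_RX)$ and $U=\im(\partial_{t+1}\otimes_RY)$. Then $\m^nV\subseteq U\subseteq\m V$ for some $n$. As $V\neq0$, Nakayama's lemma gives a largest $s\geq0$ with $\m^sV\nsubseteq U$.

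We have $\m^{s+1}V\subseteq U\subseteq(\m Y)^r$. So each entry $c$ of $\partial_{t+1}$ satisfies $\m^sc\subseteq(\m Y:_R\m X)=(Y:_RX)$, and therefore $\m^sV\subseteq Y^r$. Any $z\in\m^sV\setminus U$ thus lies in $F_t\otimes_RY$ and is a boundary in $F\otimes_RX$. Hence it is a cycle of $F\otimes_RY$, and its class is a nonzero element of the kernel that is killed by $\m$.
\end{proof}

The colon equality in Proposition \ref{modules} holds whenever $(\m Y:_X\m)=Y$, since $a\m X\subseteq\m Y$ then forces $aX\subseteq Y$. So part (a) below contains the theorem of Dey and Kobayashi on weakly $\m$-full submodules \cite[1.4]{DK}.

\begin{cor}\label{modcor}
Let $Y\subseteq X$ be as in Proposition \ref{modules}, with $X$ faithful, and let $M$ be an $R$-module.
\begin{enumerate}[\rm(a)]
\item If $\Tor_t^R(M,Y)=0$ or $\Tor_{t+1}^R(M,X/Y)=0$ for some $t\geq0$, then $\pd_R(M)\leq t$.
\item If $\Ext_R^t(M,Y)=0$ for some $t\geq1$, then $\pd_R(M)<t$.
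\item If $R$ is not regular, then $\Tor_t^R(Y,Y)$ and $\Ext_R^t(Y,Y)$ are nonzero for all $t\geq0$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $(F,\partial)$ be a minimal free resolution of $M$. Either hypothesis in (a) makes the map in Proposition \ref{modules} injective. Hence $\partial_{t+1}\otimes_RX=0$, and $\partial_{t+1}=0$ because $X$ is faithful. For (b), the same argument applied to the complex $F^{\ast}$ gives $\partial_t^{\ast}=0$.

In (c) we have $\pd_R(k)=\infty$, so (a) gives $\Tor_t^R(k,Y)\neq0$ for all $t\geq0$. Thus $Y\neq0$, so that $\Hom_R(Y,Y)\neq0$, and $\pd_R(Y)=\infty$. Now apply (a) and (b) with $M=Y$.
\end{proof}

Taking $Y=I$ and $X=J$ in part (c) gives \cite[2.12]{CK} for $\m$-primary ideals $I$. This restriction is necessary; see Example \ref{node}.

\section{Some examples}

The first example carries out the construction of Theorem \ref{main} in a case where the exponent $s$ is positive.

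\begin{ex}
Let $R=k[\![t^2,t^3]\!]\subseteq S=k[\![t]\!]$, let $I=t^4S$, and let $J=R$. Since $\m=t^2S$, we have $(\m I:_R\m)=I$. The module $I^{\ast}\cong t^{-2}S$ is minimally generated by the multiplications $f$ and $g$ by $t^{-2}$ and $t^{-1}$. Their module of relations is $N=t^2S\cdot(t,-1)\subseteq R^2$. We find
\[
\m^iJN=t^{2i+2}S\cdot(t,-1)\qquad\text{and}\qquad IN=t^6S\cdot(t,-1).
\]
So $s=1$, and we may take $z=(t^5,-t^4)$. The resulting nonzero socle element of $I\otimes_RI^{\ast}$ is $t^5\otimes f-t^4\otimes g$.
\end{ex}

In the May 2020 version of \cite{CK}, Corollaries 2.11 and 2.12 are stated without requiring $I$ to be $\m$-primary, although their proofs use this through \cite[2.10]{CK}. The condition is automatic in Theorem \ref{thmintro}. A standard example shows that it cannot be omitted for general rings, which is why it appears in Corollary \ref{torsion}.

\begin{ex}\label{node}
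Let $R=k[\![x,y]\!]/(xy)$, $I=xR$ and $J=R$. The ring $R$ has depth one and is not regular. As $I$ is a nonmaximal prime ideal, we have $I\subseteq(\m I:_R\m)\subseteq(I:_R\m)=I$. So $0\neq I\subseteq\m J$ and $(I:_RJ)=(\m I:_R\m J)$. However $I\cong R/yR$ and $I^{\ast}\cong(0:_Ry)=I$, so $I\otimes_RI^{\ast}\cong I$ is torsion-free. Moreover $\Ext^1_R(I,I)=0$, because $I$ has the free resolution $\cdots\to R\xrightarrow{x}R\xrightarrow{y}R$ and $x$ acts injectively on $I$.
\end{ex}

\end{document}
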